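# Stability of ıcanonical bases in all Kac–Moody types and for quantum covering groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ıcanonical basis of a modified ıquantum group is defined by its compatibility with the ıcanonical bases of modules with sufficiently large highest weights. Bao and Wang conjectured that, for suitable parameters, this compatibility holds for all dominant weights. We prove the conjecture for every symmetrizable Kac–Moody Satake diagram and determine exactly which monomial parameters have this property. We also prove the corresponding results for quasi-split ıquantum covering groups.

## 1. Introduction

Bao and Wang constructed the ıcanonical basis of a modified ıquantum group $\dot U^\imath$ in finite type [BW2] and in Kac–Moody type [BW3]. Chung [C2, Proposition 7.2] gave an analogue for quasi-split ıquantum covering groups. In these constructions, a basis element of $\dot U^\imath$ maps to an ıcanonical basis element of a module once the highest weights are large enough, depending on the element.

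The *stability conjecture* [BW2, Remark 6.18], stated in Kac–Moody generality in [W3, §3], asserts that for suitable parameters every basis element maps to a basis element or to zero, for all dominant weights.

The best previous result known to me is Watanabe's theorem [W3], which follows the special cases [W1, W2]. It proves the conjecture in *locally finite type*, where each real rank one component of the diagram is of finite type. This excludes, for example, $\widehat{\mathfrak{sl}}_2$ with its two nodes interchanged. Meereboer [Me] has related results for characters in finite type. For covering groups, the previous result is Chung's asymptotic one.

This paper proves the following.

* The stability conjecture holds for every Kac–Moody Satake diagram, with black nodes allowed (Theorem A and Corollary C).
* For suitable parameters, Chung's theorem holds for all dominant weights (Theorem B).
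* In both settings, an explicit condition on monomial parameters is necessary and sufficient for stability (Corollary C).

The idea of reducing stability to a statement about the trivial module at $q=\infty$ is Watanabe's. The new ingredient is Theorem 3.3, a degree estimate for the invariant functional on a highest weight module. It is proved by one induction and uses no classification of Satake diagrams.

## 2. Setting and results

### 2.1. Quantum groups and covering groups

Fix an $X$-regular and $Y$-regular root datum [Lu], with simple roots $\alpha_i$, simple coroots $h_i$ ($i\in I$), Cartan integers $a_{ij}=\langle h_i,\alpha_j\rangle$ and symmetrizers $d_i$. For $\gamma\in X$ write $\gamma_i=\langle h_i,\gamma\rangle$ and $\alpha_i\cdot\gamma=d_i\gamma_i$. Put $q_i=q^{d_i}$ and $K_i=K_{d_ih_i}$. We treat two cases.

**Ordinary case.** Here $R=\mathbb Q(q)$, $\mathcal A=\mathbb Z[q^{\pm1}]$, and $U$ is the quantum group of [Lu]. The symbols $\pi,\pi_i,J_i$ all mean $1$.

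**Covering case.** Define the parity $p(i)\in\{0,1\}$ by $p(i)\equiv d_i \pmod 2$, and assume that $a_{ij}$ is even whenever $p(i)=1$. Here $R=\mathbb Q(q)[\pi]/(\pi^2-1)$, $\mathcal A=\mathbb Z[q^{\pm1},\pi]\subset R$, and $U$ is the quantum covering group of [CHW1]. Put $\pi_i=\pi^{p(i)}$ and $J_i=J_{d_ih_i}$. The element $J_i$ is central and acts on weight $\gamma$ by $\pi_i^{\gamma_i}$. Tensor products obey the sign rule with $\pi$ in place of $-1$.

In both cases put $D_i=\pi_iq_i-q_i^{-1}$ and $[n]_i=((\pi_iq_i)^n-q_i^{-n})/D_i$. Then
$$E_iF_j-\pi^{p(i)p(j)}F_jE_i=\delta_{ij}(J_iK_i-K_i^{-1})/D_i,$$
$$\Delta E_i=E_i\otimes1+J_iK_i\otimes E_i,\qquad \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i .$$
The bar involution fixes $E_i,F_i,J_i,\pi$, and satisfies $\bar q=\pi q^{-1}$ and $\overline{K_i^{-1}}=J_iK_i$. The counit is $\epsilon$.

For $\lambda\in X^+$, let $L(\lambda)$ be the integrable highest weight module, with even highest weight vector $\eta_\lambda$. The *depth* of the weight $\lambda-\beta$ is the height of $\beta$.

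For $f\in\mathbb Q(q)$, let $\deg f$ be its degree as a rational function, with $\deg 0=-\infty$. In the covering case, $\deg f$ is the maximum of the degrees at $\pi=\pm1$. Put $\mathbf A=\{f\in R:\deg f\le0\}$. We write $f\sim q^n$ if $q^{-n}f$ is a unit of $\mathbf A$. Thus $[n]_i\sim q_i^{n-1}$ for $n\geq 1$.

Let $\mathcal L(\lambda)$ be the $\mathbf A$-span of the canonical basis of $L(\lambda)$. This is the crystal lattice at $q=\infty$. We use three standard properties.

* **(L1)** Fix $i$. Every weight vector of $\mathcal L(\lambda)$ is a sum of vectors $F_i^{(n)}u$ of the same weight, with $u\in\mathcal L(\lambda)$ and $E_iu=0$. For every such $u$, all $F_i^{(k)}u$ lie in $\mathcal L(\lambda)$.
* **(L2)** For $\gamma\ne\lambda$, the lattice $\mathcal L(\lambda)_\gamma$ is spanned by such vectors $F_i^{(n)}u$ with $i\in I$ and $n\ge1$.
* **(L3)** The $U$-linear map $\chi:L(\xi+\lambda)\to L(\xi)\otimes L(\lambda)$ with $\chi(\eta_{\xi+\lambda})=\eta_\xi\otimes\eta_\lambda$ sends $\mathcal L(\xi+\lambda)$ into $\mathcal L(\xi)\otimes\mathcal L(\lambda)$.

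See [Ka, Lu] for the ordinary case and [CHW2, §§4, 5, 7] for the covering case. The latter paper works at $q=0$. Applying the bar involution and reversing the tensor factors turns our coproduct into its $\Delta'$. Its other coproduct changes the weight components of $\chi$ only by powers of $\pi$.

### 2.2. Symmetric pairs

Let $(I_\bullet,\tau)$ be an admissible pair [Ko1]. Thus $I_\bullet\subset I$ is of finite type, with longest Weyl group element $w_\bullet$ and half sums of positive roots and coroots $\rho_\bullet,\rho_\bullet^\vee$. The involution $\tau$ of the root datum preserves $I_\bullet$ and the $d_i$. Moreover $w_\bullet\alpha_k=-\alpha_{\tau k}$ for $k\in I_\bullet$, and $\langle\rho^\vee_\bullet,\alpha_i\rangle\in\mathbb Z$ for $i=\tau i\notin I_\bullet$.

Nodes in $I_\bullet$ are *black* and the others are *white*. A white node $i$ is *split* if $\tau i=i$ and $i$ has no black neighbour. The remaining white nodes are *nonsplit*.

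Let $T=T''_{w_\bullet,1}$ be Lusztig's braid operator. For white $i$ put
$$B_i=F_i+\varsigma_iT(E_{\tau i})K_i^{-1}+\kappa_iK_i^{-1},$$
$$N_i=-\langle h_i,2\rho_\bullet+w_\bullet\alpha_{\tau i}\rangle,\qquad \sigma_i=(-1)^{\langle2\rho_\bullet^\vee,\alpha_i\rangle}\pi_i .$$
The parameters $\varsigma_i\in\mathcal A\cap R^\times$ and $\kappa_i\in\mathcal A$ are always assumed to satisfy:

* **(P1)** $\varsigma_{\tau i}=\sigma_iq_i^{N_i}\overline{\varsigma_i}$.
* **(P2)** $\varsigma_{\tau i}=\pi_i\varsigma_i$ if $\tau i\neq i$ and $\langle h_i,w_\bullet\alpha_{\tau i}\rangle=0$.
* **(P3)** $\overline{\kappa_i}=\kappa_i$, and $\kappa_i=0$ unless $i$ is split and $a_{ki}$ is even for all split $k$.

In the ordinary case these are the conditions of [BW3]. **In the covering case we assume $I_\bullet=\emptyset$ and $\kappa=0$**, as in [C2].

Put $Y^\imath=\{h\in Y:w_\bullet\tau h=-h\}$. Let $G^\imath$ be the group generated by the $J_i$ and the $K_h$ with $h\in Y^\imath$. Let $U_\bullet$ be the subalgebra generated by $E_k,F_k,K_{h_k}^{\pm1}$ for black $k$. The algebra $U^\imath$ is generated by the $B_i$, $G^\imath$ and $U_\bullet$. It satisfies $\Delta U^\imath\subset U^\imath\otimes U$.

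Set $B_k=F_k$ for black $k$. Induction on depth gives:

* **(H)** A highest weight $U$-module is spanned by the words in the $B_i$ applied to its highest weight vector.

Let $o_i$ be the lowest exponent of $q$ in $\varsigma_i$. The conditions governing stability are:

* **(S1)** $\kappa=0$; $\deg\varsigma_i<0$ for split $i$; and $o_i>-d_i$ for nonsplit $i$.
* **(S2)** $o_i+o_{\tau i}\ge0$ for nonsplit $i$.

### 2.3. The ordinary case

A linear map between spaces with bases is *based* if it sends each basis element to a basis element or to $0$, and is injective on the basis elements not sent to $0$.

For $\lambda,\mu\in X^+$ put
$$v_{\lambda,\mu}=\eta_{w_\bullet\lambda}\otimes\eta_\mu,\qquad L^\imath(\lambda,\mu)=Uv_{\lambda,\mu}\subset L(\lambda)\otimes L(\mu),$$
where $\eta_{w_\bullet\lambda}$ is the canonical basis element of weight $w_\bullet\lambda$. Put $X_\imath=X/\{\nu+w_\bullet\tau\nu:\nu\in X\}$.

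We use the following results of [BW3, Theorem 2.2, §6, Proposition 7.1, Theorem 7.2]. The bound on Cartan integers assumed there is removed by [Ko2, Corollary 4.2]; see [W3, §3.2].

* **(F1)** $L^\imath(\lambda,\mu)=U^\imath v_{\lambda,\mu}$, and this module is spanned by a subset of the canonical basis of $L(\lambda)\otimes L(\mu)$.
* **(F2)** It has an antilinear involution $\psi_\imath$ compatible with the bar involution of $U^\imath$. It has a $\psi_\imath$-fixed *ıcanonical basis* $\{b^\imath\}$, unitriangular with respect to the canonical basis $\{b\}$, with off-diagonal coefficients in $q^{-1}\mathbb Z[q^{-1}]$. Both bases contain $v_{\lambda,\mu}$.
* **(F3)** For $\nu\in X^+$ there is a $U^\imath$-linear map $\Pi:L^\imath(\lambda+\tau\nu,\mu+\nu)\to L^\imath(\lambda,\mu)$ sending $v_{\lambda+\tau\nu,\mu+\nu}$ to $v_{\lambda,\mu}$.
* **(F4)** $\dot U^\imath=\bigoplus_{\zeta\in X_\imath}\dot U^\imath1_\zeta$ has a bar-invariant basis $\dot{\mathbf B}^\imath=\bigsqcup_\zeta\dot{\mathbf B}^\imath_\zeta$, whose elements preserve the integral forms of these modules. Suppose $\zeta$ is the class of $w_\bullet\lambda+\mu$. For $\nu\gg0$, any given finite set of elements of $\dot{\mathbf B}^\imath_\zeta$ sends $v_{\lambda+\tau\nu,\mu+\nu}$ to distinct ıcanonical basis elements.

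*Stability* means that the surjection $\dot U^\imath\to L^\imath(\lambda,\mu)$, $u\mapsto uv_{\lambda,\mu}$, is based for all $\lambda,\mu\in X^+$.

**Theorem A.** *In the ordinary case, for every admissible pair, (S1) and (S2) imply stability. Conversely, stability implies (S1).*

### 2.4. The covering case

Put
$$\Xi=\{\xi=\nu+\tau\nu:\ \nu\in X,\ \xi_i\text{ is even whenever }p(i)=1\},\qquad X_\imath=X/\Xi .$$
The group $\Xi$ contains every $\alpha_i+\alpha_{\tau i}$, so $U^\imath$ is $X_\imath$-graded. Each $g\in G^\imath$ acts by the same scalar $g(\zeta)$ on all weights in a class $\zeta\in X_\imath$. The modified algebra is $\dot U^\imath=\bigoplus_\zeta\dot U^\imath1_\zeta$, where
$$\dot U^\imath1_\zeta=U^\imath\Big/\sum_{g\in G^\imath}U^\imath(g-g(\zeta)).$$
Its integral form ${}_{\mathcal A}\dot U^\imath$ consists of those $u$ with $u1_\lambda\in{}_{\mathcal A}\dot U$ for all $\lambda\in X$.

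Let $\mathbf f$ be the half covering group, with its isomorphisms $x\mapsto x^\pm$ onto $U^\pm$. Choose one element from each pair $\{b,\pi b\}$ in its canonical $\pi$-basis [CHW2], obtaining a basis $\mathbf B$ with $1\in\mathbf B$. The nonzero vectors $b^-\eta_\lambda$ form the canonical basis of $L(\lambda)$. In §5.3 we construct the corresponding ıcanonical basis elements $b^\imath_\lambda$. We put $b^\imath_\lambda=0$ if $b^-\eta_\lambda=0$.

Here *stability* means that for all $b\in\mathbf B$ and $\zeta\in X_\imath$ there is $\dot b_\zeta\in\dot U^\imath1_\zeta$ such that
$$\dot b_\zeta\,\eta_\lambda=b^\imath_\lambda\qquad\text{for every dominant }\lambda\in\zeta .$$
Chung's basis is characterized by this equality for $\lambda\gg0$, since his module $L^\imath(\lambda,\mu)$ is $L(\lambda+\mu)$.

**Theorem B.** *In the covering case, (S1) and (S2) imply stability. The elements $\dot b_\zeta$ are then unique and bar-invariant. They form an $R$-basis of $\dot U^\imath$ and an $\mathcal A$-basis of ${}_{\mathcal A}\dot U^\imath$. Conversely, stability implies (S1).*

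**Corollary C.** *The following hold in both cases.*

1. *Every diagram admits stable parameters with $\kappa=0$ and each $\varsigma_i$ a monomial, that is, $\varsigma_i\in\{\pm1,\pm\pi\}q^{\mathbb Z}$. In particular, the Bao–Wang stability conjecture is true.*
2. *If the $\varsigma_i$ are monomials, stability holds if and only if $\kappa=0$ and $o_i>-d_i$ for every white $i$ with $\tau i\ne i$.*
3. *If each $\varsigma_i$ is a Laurent polynomial in $q_i$, stability is equivalent to (S1).*

For other parameters we do not decide whether (S2) is necessary.

**Remark.** If $\tau$ moves an odd node, our conventions correct those of [C2] in two ways. The parity condition in $\Xi$ is forced by $J_i\in U^\imath$. The factor $\pi_i$ in (P2) is forced by evaluating the invariant functional of §3 on $F_iF_{\tau i}\eta=\pi_iF_{\tau i}F_i\eta$. We also impose (P1) at isolated nodes. Our proofs do not use the results of [C2].

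## 3. The degree estimate

This section treats both cases. Fix $\xi\in X^+$ and write $L=L(\xi)$, $\mathcal L=\mathcal L(\xi)$ and $\eta=\eta_\xi$. Suppose that $\varphi:L\to R$ is an *invariant functional*, meaning a linear map with
$$\varphi(\eta)=1,\qquad \varphi(um)=\epsilon(u)\varphi(m)\quad(u\in U^\imath,\ m\in L).$$

Call a weight $\gamma$ *balanced* if $\gamma=\tau\gamma=w_\bullet\gamma$. The lattice $Y^\imath$ contains every $h-w_\bullet\tau h$ and every black $h_k$. Hence $\varphi(L_\gamma)=0$ unless $\gamma$ is balanced. In particular, $\xi$ is balanced.

Put $e_j=q_j^{-1}E_jK_j^{-1}$. Let $u$ be a weight vector with $E_ju=0$ and $h_j$-weight $l$. For $1\le n\le l$ we have $E_jF_j^{(n)}u=\pi_j^{n-1}[l-n+1]_jF_j^{(n-1)}u$. Therefore
$$e_jF_j^{(n)}u=f_n\,F_j^{(n-1)}u,\qquad f_n=\pi_j^{n-1}q_j^{2n-l-1}[l-n+1]_j\sim q_j^{\,n-1}.\tag{1}$$

**Lemma 3.1.** *For all $j$ and $\gamma$,*
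$$e_j\mathcal L_{\gamma-\alpha_j}\subset\mathcal L_\gamma+q_jF_j\mathcal L_{\gamma+\alpha_j}.$$

*Proof.* By (L1) it suffices to apply $e_j$ to a nonzero vector $F_j^{(n)}u$ with $u\in\mathcal L$ and $E_ju=0$. For $n\le1$ the result lies in $\mathcal L$. For $n\ge2$ it equals $f_n[n-1]_j^{-1}F_jF_j^{(n-2)}u$, and $f_n[n-1]_j^{-1}\sim q_j$. ∎

Fix a reduced expression $w_\bullet=s_{k_1}\cdots s_{k_r}$. Let $m\neq0$ be a weight vector killed by all black $F_k$; call such a vector *$\bullet$-lowest*. It generates a simple $U_\bullet$-module with highest weight vector
$$m^\sharp=E_{k_r}^{(n_r)}\cdots E_{k_1}^{(n_1)}m,$$
where the exponents are successively maximal. Each factor moves from the bottom of a string to its top, so it acts as a power of a Kashiwara operator. Hence $m\in\mathcal L$ if and only if $m^\sharp\in\mathcal L$. If $I_\bullet=\emptyset$, then $m^\sharp=m$.

Write $\doteq$ for equality up to a factor in $\{\pm1,\pm\pi\}$.

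**Lemma 3.2.** *Let $i$ be nonsplit, let $j=\tau i$, and let $\gamma$ be balanced. If $m\in L_{\gamma+\alpha_i}$ is $\bullet$-lowest, then*
$$\varphi(F_im)\doteq q_i^{-1}\,\overline{\varsigma_j}\;\varphi(e_jm^\sharp).$$

*Proof.* The operator $T$ on modules satisfies $T(um)=T(u)T(m)$. It commutes with $U_\bullet$-linear maps and is the identity on the trivial module. So $\varphi\circ T=\varphi$. Since $\kappa_i=0$, we have $\varphi(B_im)=0$, and hence
$$\varphi(F_im)=-\varsigma_iq_i^{-\gamma_i-2}\,\varphi(E_jT^{-1}m).$$

By [Lu, 5.2.2], if $F_ky=0$ and $y$ has $h_k$-weight $-n$, then $(T''_{k,1})^{-1}y=(-q_k)^{-n}E_k^{(n)}y$. Apply this along the reduced expression. The roots $\beta_t=s_{k_1}\cdots s_{k_{t-1}}\alpha_{k_t}$ are the positive black roots, and $d_{k_t}n_t=-\beta_t\cdot(\gamma+\alpha_i)$. Since $\beta_t\cdot\gamma=0$, we get
$$T^{-1}m=\pm\, q^{\,2\rho_\bullet\cdot\alpha_i}\,m^\sharp=\pm\, q_i^{\langle h_i,2\rho_\bullet\rangle}m^\sharp .$$

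The vector $m^\sharp$ has weight $\gamma+w_\bullet\alpha_i$. We have $q_j=q_i$, $\gamma_j=\gamma_i$ and $\langle h_j,w_\bullet\alpha_i\rangle=\langle h_i,w_\bullet\alpha_j\rangle$. Thus
$$E_jm^\sharp=q_i^{\,1+\gamma_i+\langle h_i,w_\bullet\alpha_j\rangle}e_jm^\sharp .$$
The three displayed formulas give $\varphi(F_im)=\pm\varsigma_iq_i^{-1-N_i}\varphi(e_jm^\sharp)$. Finally, $\varsigma_iq_i^{-N_i}\doteq\overline{\varsigma_j}$ by (P1). ∎

Now let $i$ be split with $\kappa_i=0$, so that $B_i=F_i+q_i\varsigma_ie_i$. Let $u$ be a weight vector with $E_iu=0$. Apply $\varphi\circ B_i=0$ to $F_i^{(n-1)}u$ and use (1). This gives
$$\varphi(F_iu)=0,\qquad \varphi(F_i^{(n)}u)=-\frac{q_if_{n-1}}{[n]_i}\,\varsigma_i\,\varphi(F_i^{(n-2)}u)\tag{2}$$
whenever $n\ge2$ and $F_i^{(n)}u\ne0$. Here $q_if_{n-1}/[n]_i\sim1$.

**Theorem 3.3.** *If (S1) and (S2) hold, then*
$$\varphi(\mathcal L_\gamma)\subset q^{-1}\mathbf A\qquad\text{for all }\gamma\ne\xi.\tag{3}$$
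*Conversely, if (3) holds and $\xi_i\ge2$ for all white $i$, then (S1) holds.*

*Proof.* For nonsplit $i$ put
$$c_i=\deg(q_i^{-1}\overline{\varsigma_{\tau i}})=-d_i-o_{\tau i},\qquad x_i=\max(c_i,-d_i).$$
By (S1), $x_i<0$. By (S2), $c_i+c_{\tau i}\le-2d_i$. We prove the following two statements together, by induction on the depth of $\gamma$.

* **(a)** $\deg\varphi(F_im)\le x_i$ for all nonsplit $i$ and all $m\in\mathcal L_{\gamma+\alpha_i}$.
* **(b)** $\deg\varphi(m)\le0$ for all $m\in\mathcal L_\gamma$, with strict inequality if $\gamma\ne\xi$.

Both are clear if $\gamma=\xi$, if $L_\gamma=0$, or if $\gamma$ is not balanced. Assume none of these holds.

*Proof of (a).* By the uniqueness theorem for crystal bases [Ka, Theorem 3], we can write $L=\bigoplus_s V_s$ with weight-graded simple $U_\bullet$-modules $V_s$, in such a way that $\mathcal L=\bigoplus_s(\mathcal L\cap V_s)$. This step is not needed if $I_\bullet=\emptyset$.

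A weight vector of $V_s$ that is not $\bullet$-lowest lies in $\sum_{k\in I_\bullet}E_kL$. The functional $\varphi\circ F_i$ kills this subspace, because $F_iE_k=E_kF_i$. So we may assume that $m$ is $\bullet$-lowest.

Put $j=\tau i$ and $\gamma'=\gamma+w_\bullet\alpha_i+\alpha_j$. This weight has smaller depth than $\gamma$. By Lemma 3.1,
$$e_jm^\sharp\in\mathcal L_{\gamma'}+q_jF_j\mathcal L_{\gamma'+\alpha_j}.$$
Statements (a) and (b) for $\gamma'$ give
$$\deg\varphi(e_jm^\sharp)\le\max(0,\,d_i+x_j)=d_i+x_j .$$
By Lemma 3.2,
$$\deg\varphi(F_im)\le c_i+d_i+x_j=\max(c_i+c_j+d_i,\ c_i)\le\max(-d_i,\ c_i)=x_i .$$

*Proof of (b).* By (L2) we may take $m=F_i^{(n)}u\neq0$, with $n\ge1$, $u\in\mathcal L$ and $E_iu=0$.

* If $i$ is black, then $\varphi(m)=0$.
* If $i$ is nonsplit, then $m=[n]_i^{-1}F_iF_i^{(n-1)}u\in F_i\mathcal L_{\gamma+\alpha_i}$. So (a) gives $\deg\varphi(m)\le x_i<0$.
* If $i$ is split, then (2) and statement (b) for $\gamma+2\alpha_i$ give $\deg\varphi(m)\le\deg\varsigma_i<0$.

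This completes the induction and proves (3).

*The converse.* Let $i$ be split. From $\varphi(B_i\eta)=\kappa_i$ we get $\varphi(F_i\eta)=\kappa_i(1-q_i^{-\xi_i})$. So $\deg\kappa_i<0$, and bar invariance forces $\kappa_i=0$. Then (2) gives $\deg\varsigma_i=\deg\varphi(F_i^{(2)}\eta)<0$.

Let $i$ be nonsplit and put $j=\tau i$. The nonzero vector $F_j\eta\in\mathcal L$ is killed by all black $E_k$. So $F_j\eta=m^\sharp$ for a $\bullet$-lowest vector $m\in\mathcal L$ of weight $\xi-w_\bullet\alpha_j$. The weight $\xi-w_\bullet\alpha_j-\alpha_i$ is balanced, since it is fixed by $w_\bullet\tau$ and vanishes on all black coroots.

We claim that $E_im=0$. If $j\ne i$, this holds because $w_\bullet\alpha_j-\alpha_i$ is not a sum of simple roots. If $j=i$, then $w_\bullet\alpha_i-\alpha_i$ is a nonzero sum of black simple roots, and all black $F_k$ kill $\eta$. So in both cases $E_im$ lies in a zero weight space.

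Thus $F_im\in\mathcal L$ by (L1). Lemma 3.2 and (1) give $\deg\varphi(F_im)=c_i$. Hence $c_i<0$, which says that $o_{\tau i}>-d_i$. ∎

## 4. Proof of Theorem A

Consider spaces equipped with an $\mathbf A$-lattice $\mathcal L$ and a basis $\mathcal B$ of $\mathcal L/q^{-1}\mathcal L$. Call a linear map between two such spaces *based at $\infty$* if it preserves the lattices and its reduction modulo $q^{-1}$ is based. Such maps are closed under composition.

Fix $\lambda,\mu,\nu\in X^+$. Write
$$M=L^\imath(\lambda,\mu),\qquad M'=L^\imath(\lambda+\tau\nu,\mu+\nu),$$
and let $v,v'$ be their generators. By (F1), both modules inherit crystal bases from the ambient tensor products.

Put $\xi=\nu+w_\bullet\tau\nu$. Then $\xi_k=0$ for black $k$, and $\xi_i\ge\nu_i+\nu_{\tau i}$ for white $i$. So $\xi$ is dominant.

**Lemma 4.1** (cf. [W2]). *There is a $U$-linear map $\Phi:M'\to L(\xi)\otimes M$ with $\Phi(v')=\eta_\xi\otimes v$. It is based at $\infty$.*

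*Proof.* Put $V=U_\bullet v=U_\bullet\eta_\lambda\otimes U_\bullet\eta_\mu$. This is the sum of the weight spaces of $M$ with weights in $\lambda+\mu-\sum_{k\in I_\bullet}\mathbb N\alpha_k$. All white $E_i$ kill it. Define $V'\subset M'$ in the same way.

As $U_\bullet$-modules, $V$ and $V'$ are tensor products of a simple lowest weight module and a simple highest weight module. In passing from $V$ to $V'$, the lowest $h_k$-weight decreases by $\nu_k$ and the highest increases by $\nu_k$. Lusztig's stability theorem [Lu, 25.1.10], applied to $U_\bullet$, therefore gives a $U_\bullet$-linear map $\Pi_\bullet:V'\to V$ with $v'\mapsto v$ that is based at $\infty$. It shifts $X$-weights by $-\xi$.

Write $V'=\bigoplus_sU_\bullet m_s$, where the $m_s$ are weight vectors killed by all black $E_k$. They are then killed by all $E_i$, and $M'=\bigoplus_sUm_s$. Each $\eta_\xi\otimes\Pi_\bullet m_s$ is either zero or a highest weight vector of the same weight as $m_s$ in an integrable module. So $m_s\mapsto\eta_\xi\otimes\Pi_\bullet m_s$ defines a $U$-linear map $\Phi$.

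Since $\eta_\xi$ spans a trivial $U_\bullet$-module, $\Phi(m)=\eta_\xi\otimes\Pi_\bullet m$ for all $m\in V'$. In particular, $\Phi|_{V'}$ is based at $\infty$.

All highest weights of $M'$ are weights of $V'$. By the uniqueness theorem for crystal bases, $\mathcal L(M')$ and $\mathcal B(M')$ are generated from $\mathcal L(V')$ and $\mathcal B(V')$ by the Kashiwara operators $\tilde f_i$. The map $\Phi$ commutes with the Kashiwara operators. Hence it preserves the lattices, and its reduction $\Phi_\infty$ sends crystal elements to crystal elements or to $0$.

Suppose $\Phi_\infty(b_1)=\Phi_\infty(b_2)\ne0$. Write $b_1=\tilde f_{i_1}\cdots\tilde f_{i_r}b$ with $b\in\mathcal B(V')$, and put $b'=\tilde e_{i_r}\cdots\tilde e_{i_1}b_2$. Then $\Phi_\infty(b')=\Phi_\infty(b)\ne0$. So $b'$ is nonzero and has the same weight as $b$, which puts it in $\mathcal B(V')$. Thus $b'=b$, and hence $b_2=b_1$. ∎

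**Lemma 4.2.** *$L(\xi)$ has an invariant functional $\varphi$, and $\Pi=(\varphi\otimes1)\circ\Phi$.*

*Proof.* First take $\lambda=\mu=0$, so that $M$ is the trivial module. The maps $\Pi|_{V'}$ and $\Pi_\bullet$ agree, since both are $U_\bullet$-linear and send $v'$ to $v$.

The module $V'$ is the tensor product of a simple $U_\bullet$-module and its dual. So exactly one $m_s$ has nonzero image under $\Pi_\bullet$. The map $\Phi$ sends the corresponding summand $Um_s$ isomorphically onto $L(\xi)$ and kills the others. By (H), $\Pi$ also kills the others. Hence $\Pi=\varphi\circ\Phi$ for an invariant functional $\varphi$.

For general $\lambda,\mu$, the map $\varphi\otimes1:L(\xi)\otimes M\to M$ is $U^\imath$-linear because $\Delta U^\imath\subset U^\imath\otimes U$. Both $\Pi$ and $(\varphi\otimes1)\Phi$ send the $U^\imath$-generator $v'$ to $v$, so they coincide. ∎

**Sufficiency.** Assume (S1) and (S2). By Theorem 3.3, $\varphi\otimes1$ preserves the lattices. Its reduction sends $\eta_\xi\otimes b$ to $b$ and kills all other crystal elements. So it is based at $\infty$. By Lemmas 4.1 and 4.2, so is $\Pi$.

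Let $\zeta$ be the class of $w_\bullet\lambda+\mu$. Basis elements belonging to other classes kill $v$. Let $u\in\dot{\mathbf B}^\imath_\zeta$, and choose $\nu$ so large that $uv'$ is an ıcanonical basis element. Then $uv=\Pi(uv')$ is congruent modulo $q^{-1}\mathcal L(M)$ to a vector $y$ that is either $0$ or an ıcanonical basis element.

The difference $uv-y$ is integral and $\psi_\imath$-fixed. Its coefficients in the ıcanonical basis are therefore bar-invariant elements of $q^{-1}\mathbb Z[q^{-1}]$, so they vanish. Thus $uv=y$.

Distinct $u_1,u_2\in\dot{\mathbf B}^\imath_\zeta$ give distinct crystal elements of $M'$ for $\nu\gg0$. Since $\Pi$ is based at $\infty$, the equality $u_1v=u_2v$ forces both vectors to be zero. This proves stability.

**Necessity.** Assume stability. Take $\lambda=\mu=0$ and all $\nu_i\ge1$, so that $\xi_i\ge2$ for white $i$. Every ıcanonical basis element of $M'$ has the form $uv'$ with $u\in\dot{\mathbf B}^\imath$, and exactly one $u\in\dot{\mathbf B}^\imath$ satisfies $uv\ne0$. So $\Pi$ kills every ıcanonical basis element other than $v'$.

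By (F2), $\Pi(b)\in q^{-1}\mathbf A v$ for every canonical basis element $b\ne v'$. The map $\Phi$ sends $\mathcal L(M')_\gamma$ onto $\mathcal L(\xi)_\gamma$, because it commutes with the $\tilde f_i$ and $\Phi(v')=\eta_\xi$. Hence $\varphi$ satisfies (3), and Theorem 3.3 gives (S1). ∎

## 5. Proof of Theorem B

In this section we are in the covering case. Sections 5.1–5.4 assume only (P1) and (P2).

### 5.1. The quasi $K$-matrix and the invariant functional

We recall some facts from [CHW1, Chapter 1 and Proposition 2.2.2]; see also [CFLW, §2.1]. Put $q_{kl}=\pi^{p(k)p(l)}q^{\alpha_k\cdot\alpha_l}$.

On the free algebra with generators $\theta_i$, the operator ${}_jr$ deletes one letter $\theta_j$ from a word in all possible ways, with a factor $q_{kj}$ for each letter $\theta_k$ to its left. The operator $r_j$ does the same using the letters to its right.

The algebra $\mathbf f$ is the quotient by the ideal $\mathcal I$ generated by the Serre elements $S_{ij}$, of weight $(1-a_{ij})\alpha_i+\alpha_j$. Both operators preserve $\mathcal I$. After rescaling on each weight space, the nondegenerate symmetric form on $\mathbf f$ satisfies
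$$(1,1)=1,\qquad(\theta_jy,x)=(y,{}_jr(x)),\qquad(y\theta_j,x)=(y,r_j(x)).$$
For homogeneous $x$ we have
$$x^+F_i-\pi_i^{p(x)}F_ix^+=D_i^{-1}\big(r_i(x)^+J_iK_i-\pi_i^{p(x)-p(i)}K_i^{-1}\,{}_ir(x)^+\big),\tag{4}$$
$$E_ix^--\pi_i^{p(x)}x^-E_i=D_i^{-1}\big(J_iK_i\,{}_ir(x)^--\pi_i^{p(x)-p(i)}r_i(x)^-K_i^{-1}\big).\tag{5}$$

Put $\Gamma=\sum_i\mathbb N(\alpha_i+\alpha_{\tau i})$. Its elements are $\tau$-invariant and have even parity. The next lemma uses the method of [BW1, BK], also followed in [C2].

**Lemma 5.1.** *Let $y=(y_i)\in R^I$ satisfy $y_{\tau i}=\pi_iy_i$ whenever $a_{i,\tau i}=0$. There is $\Upsilon_y\in\prod_{\beta\in\Gamma}\mathbf f_\beta$ with constant term $1$ such that, for all $i$,*
$${}_ir(\Upsilon_y)=y_i\,\theta_{\tau i}\Upsilon_y,\qquad r_i(\Upsilon_y)=y_{\tau i}\,\Upsilon_y\theta_{\tau i}.$$

*Proof.* Define a functional $W$ on the free algebra as follows. Its value on $\theta_{i_1}\cdots\theta_{i_n}$ is a sum over the partitions of $\{1,\dots,n\}$ into pairs $(s,t)$ with $s<t$ and $i_t=\tau i_s$. Each partition contributes the product of the following factors:

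* $y_{i_s}$ for each pair $(s,t)$;
* $q_{i_{s'}i_t}$ for each two pairs with $s<s'<t<t'$;
* $q_{i_{s'}i_t}\,q_{i_{t'}i_t}$ for each two pairs with $s<s'<t'<t$.

By $\tau$-invariance, the last factor also equals $q_{i_{s'}i_s}\,q_{i_{t'}i_s}$. Removing the pair that contains the first letter, or the pair that contains the last letter, gives
$$W(\theta_ix)=y_i\,W({}_{\tau i}r(x)),\qquad W(x\theta_i)=y_{\tau i}\,W(r_{\tau i}(x)).\tag{6}$$

A word occurring in $S_{ij}$ admits such a partition only if $j=\tau i$ and $a_{ij}=0$. In that case $S_{ij}=\theta_j\theta_i-\pi_i\theta_i\theta_j$, and $W(S_{ij})=y_j-\pi_iy_i=0$. So $W$ kills every $S_{ij}$. By (6) and induction on height, $W$ kills $\mathcal I$.

Define $\Upsilon_y$ by $(\Upsilon_y,x)=W(x)$ for $x\in\mathbf f$. By adjunction, (6) is equivalent to the asserted identities. ∎

Take $y_i=-D_i\overline{\varsigma_{\tau i}}$, which is allowed by (P2), and put $\Upsilon=\Upsilon_y^+$. With $j=\tau i$, formula (4) and (P1) give
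$$F_i\Upsilon-\Upsilon F_i=\overline{\varsigma_i}\,\Upsilon E_jJ_iK_i-\pi_i\overline{\varsigma_j}\,K_i^{-1}E_j\Upsilon=\overline{\varsigma_i}\,\Upsilon E_jJ_iK_i-\varsigma_iE_jK_i^{-1}\Upsilon .$$
That is,
$$B_i\Upsilon=\Upsilon\,\overline{B_i}.\tag{7}$$

**Lemma 5.2.** *For every dominant $\xi\in\Xi$, the module $L(\xi)$ has an invariant functional. It is supported on the weights $\xi-\Gamma$, and in particular it is even.*

*Proof.* Put $g_i=-\varsigma_iq^{\alpha_i\cdot\alpha_{\tau i}}/D_i$ and $z_i=q_i^{-2\xi_i}$. Since $z_i=z_{\tau i}$, Lemma 5.1 applies to both families $g=(g_i)$ and $zg=(z_ig_i)$. Define
$$Z=\sum_{\beta\in\Gamma}Z_\beta=\Upsilon_g\Upsilon_{zg}^{-1}.$$
Put $j=\tau i$. Apply ${}_ir$ to $Z\Upsilon_{zg}=\Upsilon_g$ and cancel $\Upsilon_{zg}$. This gives
$${}_ir(Z)=g_i\sum_{\beta}\big(\theta_jZ_\beta-z_iq^{\alpha_i\cdot\beta}Z_\beta\theta_j\big).\tag{8}$$

On the Verma module of highest weight $\xi$, define $\varphi(x^-\eta)=(Z,x)$. This functional is $G^\imath$-invariant, since it is supported on weights in $\Xi$.

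We check that $\varphi(B_ix^-\eta)=0$ for homogeneous $x$. Both summands vanish unless $x$ has weight $\beta+\alpha_j$ with $\beta\in\mathbb Z\Gamma$. For such $x$, use (5) together with $\xi_i=\xi_j$, $\pi_j^{\xi_j}=1$ and $\alpha_i\cdot\beta=\alpha_j\cdot\beta$. We obtain
$$\varsigma_iE_jK_i^{-1}x^-\eta=-g_i\big({}_jr(x)-z_iq^{\alpha_i\cdot\beta}r_j(x)\big)^-\eta .$$
By (8), the value of $\varphi$ on this vector is $-({}_ir(Z),x)=-\varphi(F_ix^-\eta)$, as required.

It remains to descend to $L(\xi)$. We have $(\xi_i+1)\alpha_i\notin\Gamma$, because either $\tau i\ne i$ or $\xi_i$ is even. So $\varphi$ kills the singular vector $F_i^{\xi_i+1}\eta$. By (H), it kills the submodule generated by this vector. ∎

### 5.2. Divided powers

Let $\zeta\in X_\imath$ and $n\ge1$. If $\tau i\ne i$, put $B_i^{(n)}1_\zeta=B_i^n1_\zeta/[n]_i^!$. If $\tau i=i$, the parity of $l=\lambda_i$ is the same for all $\lambda\in\zeta$, and we put
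$$B_i^{(n)}1_\zeta=\frac{B_i^{\,e}}{[n]_i^!}\prod_{\substack{0<k<n\\k\equiv l\ (2)}}\big(B_i^2-q_i\varsigma_i[k]_i^2\big)1_\zeta ,$$
where $e\in\{0,1,2\}$ makes the degree in $B_i$ equal to $n$. These are the $\imath^\pi$-divided powers of [C1]. Their coefficients, as polynomials in $B_i$, are bar-invariant by (P1).

**Lemma 5.3.** *$B_i^{(n)}1_\zeta\in{}_{\mathcal A}\dot U^\imath$.*

*Proof.* Suppose $\tau i\ne i$. Then $C=\varsigma_iE_{\tau i}K_i^{-1}$ satisfies $CF_i=\pi_iq_i^2F_iC$. The quantum binomial theorem gives
$$B_i^n/[n]_i^!=\sum_{a+b=n}q_i^{ab}F_i^{(a)}\,C^b/[b]_i^!,$$
and each term is integral.

Suppose $\tau i=i$. We use a rank one form of the twistor of [CFLW]. Adjoin $t$ with $t^2=\pi_i$, and put $\mathsf q=tq_i$. Then $[k]_i=t^{k-1}[k]_{\mathsf q}$, where $[k]_{\mathsf q}$ is the ordinary quantum integer.

On vectors of $h_i$-weight $l$ in a weight module, define $E'=t^{-l-1}E_i$ and $K'=\mathsf q^{\,l}$. Since $t^4=1$, the operators $E',F_i,K'$ satisfy the relations of $U_{\mathsf q}(\mathfrak{sl}_2)$. On the weights with $l$ of fixed parity,
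$$B_i=F_i+c\,\mathsf q^{-1}E'K'^{-1},\qquad c=\pi_i^{l+1}q_i\varsigma_i .$$
Moreover $q_i\varsigma_i[k]_i^2=c[k]_{\mathsf q}^2$ for $k\equiv l\pmod 2$.

For $c=1$, our polynomial is thus the ordinary ıdivided power. By [BeW, §§2–3], it acts on each weight of the given parity as a $\mathbb Z[\mathsf q^{\pm1}]$-combination of products of $\mathsf q$-divided powers $E'^{(a)}F_i^{(b)}$, with $a+b+2r=n$ and $r\ge0$.

The rescaling $E'\mapsto sE'$, $F_i\mapsto s^{-1}F_i$ with $s^2=c$ shows that, for general $c$, each such term is multiplied by $c^{a+r}\in\mathcal A$. On a weight space, the $\mathsf q$-divided powers differ from those of $U$ by powers of $t$.

Apply this to the vector $1_\lambda$ of the weight module $\dot U$. We get $B_i^{(n)}1_\lambda\in{}_{\mathcal A}\dot U[t]\cap\dot U={}_{\mathcal A}\dot U$ for all $\lambda\in\zeta$. ∎

### 5.3. The ıcanonical basis of $L(\lambda)$

Let $\lambda\in\zeta$ be dominant. Call a product $P=B_{i_1}^{(n_1)}\cdots B_{i_r}^{(n_r)}1_\zeta$ in $\dot U^\imath$ a *divided monomial* of degree $\sum n_s$. By Lemma 5.3, $P\eta_\lambda$ equals $F_{i_1}^{(n_1)}\cdots F_{i_r}^{(n_r)}\eta_\lambda$ plus an integral vector of smaller depth. Induction on depth gives:

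* **(M)** The part of ${}_{\mathcal A}L(\lambda)$ of depth at most $n$ is spanned over $\mathcal A$ by the vectors $P\eta_\lambda$, with $P$ a divided monomial of degree at most $n$.

Define $\psi_\imath(m)=\Upsilon\,\overline m$ on $L(\lambda)$. This antilinear map fixes $\eta_\lambda$ and commutes with every $B_i$, by (7). So it fixes every $P\eta_\lambda$. By (M), it is an involution preserving ${}_{\mathcal A}L(\lambda)$. It is unitriangular on the canonical basis with respect to depth.

Every $f\in\mathcal A$ with $\bar f=-f$ is uniquely of the form $h-\bar h$ with $h\in q^{-1}\mathbb Z[\pi,q^{-1}]$. The usual induction [Lu, 24.2.1] therefore applies. For each $b\in\mathbf B$ with $b^-\eta_\lambda\ne0$, it gives a unique $\psi_\imath$-fixed vector
$$b_\lambda^\imath\in b^-\eta_\lambda+\sum_{\operatorname{ht}b'<\operatorname{ht}b}q^{-1}\mathbb Z[\pi,q^{-1}]\;b'^-\eta_\lambda .$$
These vectors form the ıcanonical basis of $L(\lambda)$. Expansion in this basis shows:

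* **(Z)** A $\psi_\imath$-fixed element of ${}_{\mathcal A}L(\lambda)\cap q^{-1}\mathcal L(\lambda)$ is zero.

### 5.4. The size of $\dot U^\imath$

Let $\dot U^\imath_{\le n}1_\zeta$ be the span of the words in the $B_i$ of length at most $n$. These subspaces exhaust $\dot U^\imath1_\zeta$. The next lemma is a covering version of the basis theorem of Letzter and Kolb [Ko1, §6].

**Lemma 5.4.** *Let $\lambda\in\zeta$ satisfy $\lambda_i\ge n$ for all $i$. Then $u\mapsto u\eta_\lambda$ maps $\dot U^\imath_{\le n}1_\zeta$ bijectively onto the part of $L(\lambda)$ of depth at most $n$.*

*Proof.* Since $R$ is a product of two fields, we may specialize $\pi$ to $\pm1$. Let $G$ be the group generated by all $K_h$ and $J_i$. Let $U^{\ge}$ be the span of $U^+G$, and put $H=U^\imath\cap U^{\ge}$. The sub-bialgebra $U^-U^{\ge}\cong U^-\otimes U^\ge$ contains $U^\imath$.

Choose words $w$ in the alphabet $I$ such that the products $F_w$ form a basis of $U^-$. Let $B_w$ be the corresponding products of the $B_i$.

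*Step 1: $U^\imath=\sum_wB_wH$.* Let $u=\sum F_wu_w\in U^\imath$ be homogeneous for the parity grading, with $u_w\in U^{\ge}$. Let $r$ be the greatest length of a word with $u_w\ne0$. For $w$ of length $r$, define a functional $\ell_w$ by $\ell_w(F_{w'}y)=\delta_{ww'}\epsilon(y)$ for $y\in U^\ge$.

The only part of $\Delta u$ that contributes to $(1\otimes\ell_w)\Delta u$ is $(1\otimes F_w)\Delta u_w$. Hence $(1\otimes\ell_w)\Delta u=\pm u_w$, and the coideal property gives $u_w\in H$. Subtracting the terms $B_wu_w$ with $w$ of length $r$ lowers $r$. The claim follows by induction.

*Step 2: $H$ is spanned by $G^\imath$.* Apply $\Delta$ and then set the $E_i$ equal to zero in the second factor. This sends $x^+g$ to $x^+g\otimes g$, for $x\in\mathbf f$ and $g\in G$. Since $\Delta H\subset H\otimes U^\ge$, the space $H$ is spanned by its elements of the form $x^+g$.

Take such an element, and let $\varphi$ be the functional of Lemma 5.2 for a dominant $\xi\in\Xi$. If the constant term $x_0$ of $x$ is nonzero, then $\varphi(x^+g\eta_\xi)=\epsilon(x^+g)$ gives $g\eta_\xi=\eta_\xi$. Taking $\xi=2(\nu+\tau\nu)$ for all $\nu\in X^+$ shows that $g\in G^\imath$. After subtracting $x_0g$, we may therefore assume $x_0=0$.

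Now $\varphi\circ x^+g=0$. Suppose $x\ne0$, and let $x_\beta$ be a nonzero homogeneous component of least height. Then $x_\beta^+$ kills $L(\xi)_{\xi-\beta}$. For $\xi\gg0$ this weight space has the same dimension as $\mathbf f_\beta$. Since $L(\xi)$ is simple at $\pi=\pm1$, the pairing $U^+_\beta\times L(\xi)_{\xi-\beta}\to L(\xi)_\xi$ is then perfect. So $x_\beta=0$, a contradiction.

*Step 3.* By Steps 1 and 2, the elements $B_w1_\zeta$ span $\dot U^\imath1_\zeta$. By triangularity they map to a basis of the Verma module of highest weight $\lambda$. So $\dot U^\imath1_\zeta$ maps isomorphically to this Verma module, and $\dot U^\imath_{\le n}1_\zeta$ maps onto its part of depth at most $n$. That part maps injectively to $L(\lambda)$, because all $\lambda_i\ge n$. ∎

By this lemma, $\psi_\imath$ induces an antilinear involution of $\dot U^\imath$ fixing all words $B_{i_1}\cdots B_{i_r}1_\zeta$. This is the bar involution in Theorem B.

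### 5.5. Conclusion of the proof

**Sufficiency.** Assume (S1) and (S2). Let $\lambda\in X^+$ and $\xi\in\Xi\cap X^+$. With $\varphi$ as in Lemma 5.2, define
$$\Pi=(\varphi\otimes1)\circ\chi:L(\xi+\lambda)\to L(\lambda).$$
Since $\varphi$ is even and invariant, $\Pi$ is $U^\imath$-linear. It sends $\eta_{\xi+\lambda}$ to $\eta_\lambda$. By (M), it preserves integral forms and commutes with $\psi_\imath$.

For $b\in\mathbf B$, the formula for $\Delta F_i$ and (L3) give
$$\chi(b^-\eta_{\xi+\lambda})\in\eta_\xi\otimes b^-\eta_\lambda+\sum_{\gamma\ne\xi}\mathcal L(\xi)_\gamma\otimes\mathcal L(\lambda).$$
Theorem 3.3 now yields $\Pi(b^-\eta_{\xi+\lambda})\in b^-\eta_\lambda+q^{-1}\mathcal L(\lambda)$. Hence $\Pi(b^\imath_{\xi+\lambda})-b^\imath_\lambda$ lies in $q^{-1}\mathcal L(\lambda)$. It is also integral and $\psi_\imath$-fixed. By (Z),
$$\Pi(b^\imath_{\xi+\lambda})=b^\imath_\lambda\qquad\text{for all }b\in\mathbf B.\tag{9}$$

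Fix $\zeta$, and fix $b$ of height $n$. Choose $\lambda\in\zeta$ with all $\lambda_i\ge n$. By Lemma 5.4 there is a unique $\dot b_\zeta\in\dot U^\imath_{\le n}1_\zeta$ with $\dot b_\zeta\eta_\lambda=b^\imath_\lambda$. By (9), replacing $\lambda$ with $\xi+\lambda$ gives the same element.

Let $\mu\in\zeta$ be any dominant weight. Since $\Xi$ contains a strictly dominant weight, $\xi+\lambda=\xi'+\mu$ for some dominant $\xi,\xi'\in\Xi$. Applying (9) to $\xi'$ and $\mu$ gives $\dot b_\zeta\eta_\mu=b^\imath_\mu$. This proves stability.

Lemma 5.4 shows that the $\dot b_\zeta$ are unique, bar-invariant, and an $R$-basis of $\dot U^\imath$. By (M) and Lemma 5.4, each $\dot b_\zeta$ is an $\mathcal A$-combination of divided monomials, so it lies in ${}_{\mathcal A}\dot U^\imath$.

Finally, let $u\in{}_{\mathcal A}\dot U^\imath1_\zeta$. For $\lambda\gg0$ in $\zeta$, the coefficients of $u$ in the basis $\dot b_\zeta$ are those of the integral vector $u\eta_\lambda$ in the basis $b^\imath_\lambda$. They therefore lie in $\mathcal A$.

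**Necessity.** Assume stability. Choose $\xi\in\Xi$ with all $\xi_i\ge2$, and regard $\varphi$ as a $U^\imath$-linear map $L(\xi)\to L(0)$. For $b\ne1$,
$$\varphi(b^\imath_\xi)=\varphi(\dot b_0\eta_\xi)=\dot b_0\eta_0=0 .$$
Hence $\varphi(\mathcal L(\xi))\subset\mathbf A$, and $\varphi(b^-\eta_\xi)\in q^{-1}\mathbf A$ for $b\neq1$. This is (3), so Theorem 3.3 gives (S1). ∎

## 6. Proof of Corollary C

**Lemma 6.1.** *Let $i$ be nonsplit.*

1. *$N_i\ge0$.*
2. *If $\tau i\ne i$ and $\langle h_i,w_\bullet\alpha_{\tau i}\rangle=0$, then $N_i=0$ and $\sigma_i=\pi_i$.*
3. *If $\tau i=i$, then $d_iN_i$ is even.*

*Proof.* Write $w_\bullet\alpha_{\tau i}=\alpha_{\tau i}+\beta$, where $\beta=\sum_{k\in I_\bullet}n_k\alpha_k$ and $n_k\ge0$. For black $k$,
$$\langle h_k,\beta\rangle=-a_{ki}-a_{k,\tau i}.\tag{10}$$
So $n_k\ge1$ if $k$ is adjacent to $i$. Each black simple root also occurs in $2\rho_\bullet$. Now
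$$N_i=-a_{i,\tau i}-\langle h_i,2\rho_\bullet\rangle-\langle h_i,\beta\rangle .$$
The last two terms are nonnegative, and both are positive if $i$ has a black neighbour. This proves part 1. Under the hypothesis of part 2, we get $a_{i,\tau i}=0$ and $i$ has no black neighbour, which proves part 2.

Suppose $\tau i=i$. By (10), $\alpha_k\cdot\beta=-2\,\alpha_k\cdot\alpha_i$ for black $k$. Hence
$$d_iN_i=-2d_i+\tfrac12\,\beta\cdot(2\rho_\bullet+\beta)=-2d_i+\sum_kd_kn_k(n_k+1)+\sum_{k<l}n_kn_l\,\alpha_k\cdot\alpha_l .$$
It suffices to show that no two nodes of $S=\{k:n_k\text{ is odd}\}$ are adjacent.

By (10), $\sum_{l\in S\setminus\{k\}}a_{kl}$ is even for each $k\in S$. If $S$ contained an edge, some component of $S$ would be a tree with two leaves. Each leaf $k$ would satisfy $a_{kl}=-2$ for its neighbour $l$. This is impossible, because a connected Cartan matrix of finite type has at most one entry equal to $-2$. ∎

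We now prove the corollary, starting with its last part.

*Part 3.* Here $d_i$ divides $o_i$. So (S1) gives $o_i\ge0$ for nonsplit $i$, and (S2) follows. Apply Theorems A and B.

*Part 2.* For monomials, (P1) gives $o_i+o_{\tau i}=d_iN_i$. By Lemma 6.1, (S2) holds automatically, and $o_i\ge0$ at nonsplit nodes fixed by $\tau$. At split nodes $N_i=-2$, so $\deg\varsigma_i=-d_i<0$. Thus (S1) reduces to the stated condition.

*Part 1.* Take $\kappa=0$ and choose the $\varsigma_i$ as follows.

* If $i$ is split, put $\varsigma_i=q_i^{-1}$.
* If $i$ is nonsplit and $\tau i=i$, put $\varsigma_i=q^{d_iN_i/2}$. This occurs only in the ordinary case, and $\sigma_i=1$ by admissibility.
* In each two-element orbit of white nodes, choose one node $i$. Put $\varsigma_i=1$ and $\varsigma_{\tau i}=\sigma_iq_i^{N_i}$.

Since $\sigma_{\tau i}=\sigma_i$, $N_{\tau i}=N_i$ and $\pi_i^{N_i}=1$, these parameters satisfy (P1). They satisfy (P2) by Lemma 6.1. They are stable by part 2. ∎
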